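# EXACT BOUNDS ON THE CROSS TERM OF THE DYNAMIC STRUCTURE FUNCTION IN ³He-⁴He MIXTURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The weight of the cross term $S^{(3,4)}(q,\omega)$ in the ³He particle-hole peak is bounded without perturbation theory. In a dilute solution, the permutation symmetry of the host fixes its ratio to the ³He weight up to an explicit error. For isotope independent ground state correlations, this error involves only the two masses and properties of pure ⁴He. The peak intensity then cannot exceed 0.46 of the free gas value at $q=1$ Å$^{-1}$, and the weights given by correlated basis theory are excluded. For the exact Hamiltonian at any concentration, an optimal sum rule bound is derived. With thermodynamic data, it proves that the cross term is negative and the peak is quenched at long wavelengths.*

## I. INTRODUCTION

The two helium isotopes feel the same potential but scatter neutrons differently. The spectrum of a dilute mixture therefore shows a particle-hole (p-h) peak of ³He quasiparticles below the phonon-roton branch. This peak is surprisingly weak. In units of the free Fermi gas value, its measured strength is 0.38 at $q=1$ Å$^{-1}$ and 0.30 at $q=1.3$ Å$^{-1}$ [1,2].

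Boronat, Dalfovo, Mazzanti and Polls [2] showed that the cross term $S^{(3,4)}$ contributes substantially to the sum rules. They attributed the missing strength to a negative cross term in the p-h peak. That step rested on a qualitative model, since their moments did not locate the cross term in energy.

The mixture response has also been studied in RPA schemes [3,4]. The most detailed separation of its components is the correlated basis function (CBF) calculation of Fabrocini *et al.* [5], which finds a negative cross term but does not satisfy its first moment sum rule. Dynamical theories of a single impurity have been developed up to the present [6,7], and in Ref. [6] the weak peak is related instead to a reduced pole strength. At long wavelengths the coupling of the two densities is described by the theory of Bardeen, Baym and Pines [8]. To our knowledge, none of these approaches provides error bounds on the partial weights.

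The purpose of this work is to obtain such bounds, with two different tools. The first is the symmetry of the host under permutations. It gives the main result, Eqs. (13)-(15), valid at any $q$ for which the peak lies below the phonon-roton branch. The result is fully explicit in the average correlation approximation (ACA), which is used in Ref. [5], and there it holds to all orders in the dynamics. The second tool is the positivity of the matrix $S^{(\alpha,\beta)}$. It gives Eq. (18), which is weaker but needs no approximation on the ground state, the concentration or the statistics.

## II. SUM RULES

We consider $N=N_3+N_4$ atoms in a periodic box at zero temperature, interacting through one bounded pair potential $V$. We set $\hbar=1$, $x=N_3/N$ and $\kappa=(N_4/N_3)^{1/2}$. With $\rho^{(\alpha)}=\sum_{j\in\alpha}e^{i{\bf q}\cdot{\bf r}_j}$ and $q\ne0$,

$$
S^{(\alpha,\beta)}(q,\omega)=\frac{1}{\sqrt{N_\alpha N_\beta}}\sum_n {\rm Re}\left[\langle0|\rho^{(\alpha)\dagger}|n\rangle\langle n|\rho^{(\beta)}|0\rangle\right]\delta(\omega-\omega_{n0}) . \tag{1}
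$$

At each $\omega$ this is a positive semidefinite $2\times2$ matrix. The neutron intensity, normalized to the free ³He gas, is

$$
I(q,\omega)=\frac{\sigma_3S^{(3,3)}+\sigma_{3,I}S_I^{(3,3)}+2\sigma_{34}\,\kappa S^{(3,4)}+\sigma_4\,\kappa^2S^{(4,4)}}{\sigma_3+\sigma_{3,I}} . \tag{2}
$$

Here $S_I^{(3,3)}$ is the spin dependent function, and $\sigma_3=4.42$, $\sigma_{3,I}=1.19$, $\sigma_{34}=2.35$, $\sigma_4=1.34$ barn [2].

Let $m_k=\int d\omega\,\omega^kS$ be the matrix of moments. The matrix $m_0$ contains the static structure functions, and the f-sum rules read

$$
m_1={\rm diag}(E_3,E_4),\qquad m_{1,I}^{(3,3)}=E_3,\qquad E_\alpha=q^2/2M_\alpha . \tag{3}
$$

Let $n_\alpha$ be the densities and $e_{\alpha\beta}$ the second derivatives of the energy density with respect to them. For $q\to0$, the compressibility sum rule gives $m_{-1}^{(\alpha,\beta)}=(e^{-1})_{\alpha\beta}/(2\sqrt{n_\alpha n_\beta})$, that is,

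$$
m_{-1}^{(3,3)}=\frac1{2\Pi'},\qquad \kappa\, m_{-1}^{(3,4)}=-\frac{\nu}{2\Pi'},\qquad \kappa^2m_{-1}^{(4,4)}=\frac{\nu^2}{2\Pi'}+\frac{\kappa^2}{2n_4e_{44}} . \tag{4}
$$

The ratio $\nu=e_{34}/e_{44}$ is the number of ⁴He atoms displaced by one ³He atom. The quantity $\Pi'=n_3(e_{33}-e_{34}^2/e_{44})$ is the derivative of the osmotic pressure with respect to $n_3$.

We shall not need $m_3$. We note, however, that Eqs. (19.a) and (19.b) in the preprint of Ref. [2] lack the term $(n_\beta/2M_\alpha^2)\int d{\bf r}\,g^{(3,4)}({\bf q}\cdot\nabla)^2V$, with $\beta\neq\alpha$. It appears because each atom interacts with both isotopes.

## III. ISOTOPE SYMMETRY AND THE CROSS TERM

For $x\to0$ the p-h weight of $S^{(4,4)}$ is a fraction of order $x$ of its total weight, and the moments cannot resolve it. We therefore treat the dilute limit separately, taking atom 1 to be the only ³He atom.

### A. The correlated representation

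Let $\psi_0$ be the normalized ground state of $N$ atoms of pure ⁴He. It is positive and symmetric under all permutations. The normalized ground state with the impurity is written as $\psi=f\psi_0$. For bounded $V$, the function $f$ is positive and continuously differentiable.

We represent states as $F\psi$, with scalar product $\langle F,G\rangle=\int\psi^2\bar FG$ and norm $\|F\|$. Averages with the weight $\psi_0^2$ are denoted by $\langle\cdots\rangle_0$. We also define

$$
\lambda=\frac1{2M_4},\qquad \delta=\frac{M_4}{M_3}-1,\qquad K(F,G)=\lambda\langle\nabla_1F,\nabla_1G\rangle .
$$

An integration by parts shows that the excitation energy $L=\psi^{-1}(H-E_0)\psi$ satisfies

$$
\langle F,LG\rangle=\lambda\sum_{j=1}^N\langle\nabla_jF,\nabla_jG\rangle+\delta\,K(F,G) . \tag{5}
$$

In particular, $K(F,F)\le\langle F,LF\rangle/(1+\delta)$. The corresponding operator for the pure liquid is

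$$
AG=-\lambda\,\psi_0^{-2}\sum_j\nabla_j\cdot(\psi_0^2\nabla_jG) . \tag{6}
$$

The total density $\rho=\rho^{(3)}+\rho^{(4)}$ is a symmetric function of all the positions. Its spectral distribution with respect to $A$ is $NS_0(q,\omega)$, where $S_0$ is the dynamic structure function of pure ⁴He. We call $\omega_0(q)$ the lower edge of $S_0$, which at the wave vectors used below is the phonon-roton energy. The inverse moment obeys

$$
m^0_{-1}=\int d\omega\,S_0/\omega\le E_4/\omega_0^2 . \tag{7}
$$

### B. The total density below the phonon-roton branch

Consider the functions $w_k=A^{-k-1}\rho$, with $k=0,1,2,\dots$. Their total gradient energy is

$$
\lambda\sum_j\langle|\nabla_jw_k|^2\rangle_0=N\int d\omega\,\omega^{-2k-1}S_0 .
$$

Since $A$ commutes with permutations, each $w_k$ is symmetric, and all $N$ terms on the left are equal. Hence

$$
\lambda\langle|\nabla_1w_k|^2\rangle_0=\int d\omega\,\omega^{-2k-1}S_0\le m^0_{-1}\,\omega_0^{-2k} . \tag{8}
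$$

This is the essential step. Although $w_k$ has a norm of order $\sqrt N$, its gradient with respect to the impurity position is of order one.

Fix an energy $a<\omega_0$. Let $P$ project on the eigenstates of $L$ with energy at most $a$, and let $u$ lie in the range of $P$. Integrating Eq. (6) by parts against $f^2\bar u\,\psi_0^2$ and using Eq. (5), we obtain

$$
\langle u,Aw\rangle=\langle Lu,w\rangle-R(u,w),\qquad
R(u,w)=\delta\,K(u,w)-2\lambda\Big\langle f\bar u\sum_j\nabla_jf\cdot\nabla_jw\Big\rangle_0 . \tag{9}
$$

Now $\rho=Aw_0$ and $w_k=Aw_{k+1}$. Applying Eq. (9) $n$ times gives

$$
\langle u,\rho\rangle=\langle L^nu,w_{n-1}\rangle-\sum_{k=0}^{n-1}R(L^ku,w_k) . \tag{10}
$$

The modulus of the first term is at most $(a/\omega_0)^n\,\|u\|\,(\max f)\,\langle|\rho|^2\rangle_0^{1/2}$. It therefore vanishes as $n\to\infty$ at fixed $N$.

To estimate the sum we introduce two measures of the distortion of the ground state,

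$$
C^2=\sup_k\frac{\langle f^2|\nabla_1w_k|^2\rangle_0}{\langle|\nabla_1w_k|^2\rangle_0},\qquad
B=\sup_k\frac{\lambda\,\langle|\sum_j\nabla_jf\cdot\nabla_jw_k|^2\rangle_0}{\langle|\nabla_1w_k|^2\rangle_0} . \tag{11}
$$

Both are finite for every $N$. The vector $L^ku$ is again in the range of $P$, so that

$$
\|L^ku\|\le a^k\|u\|,\qquad K(L^ku,L^ku)\le \frac{a^{2k+1}}{1+\delta}\|u\|^2 .
$$

The Schwarz inequality for each term of $R$, together with Eq. (8), then yields

$$
|R(L^ku,w_k)|\le\left(C\delta\sqrt{\frac a{1+\delta}}+2\sqrt B\right)\sqrt{m^0_{-1}}\left(\frac a{\omega_0}\right)^k\|u\| . \tag{12}
$$

Summing the geometric series and choosing $u=P\rho$, we find

$$
\|P\rho\|\le\eta,\qquad \eta=\left(C\delta\sqrt{\frac a{1+\delta}}+2\sqrt B\right)\frac{\sqrt{m^0_{-1}}}{1-a/\omega_0} . \tag{13}
$$

The ³He weight below $a$ is $Z=\int_0^ad\omega\,S^{(3,3)}=\|P\rho^{(3)}\|^2$. Writing $\rho^{(4)}=\rho-\rho^{(3)}$ in Eq. (1), and using the Schwarz and triangle inequalities, we arrive at

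$$
\boxed{\ \left|\,\kappa\!\int_0^a\! d\omega\,S^{(3,4)}+Z\,\right|\le\eta\sqrt Z,\qquad
\left|\Big(\kappa^2\!\int_0^a\! d\omega\,S^{(4,4)}\Big)^{1/2}-\sqrt Z\,\right|\le\eta\ } \tag{14}
$$

The cross term is thus negative as soon as $Z>\eta^2$. Equation (14) also holds on every subinterval of $[0,a]$, with $Z$ the ³He weight in that subinterval. No assumption has been made on the existence or the shape of a quasiparticle peak.

For equal masses, $f=1$ and $\eta=0$. This case is the familiar separation of coherent and incoherent scattering [9], also known for optically labelled colloids [10]. The iteration (10) adapts the Davis-Kahan argument for separated spectra [11]. The new element is Eq. (8), which makes that argument useful for a macroscopic system.

### C. Isotope independent correlations

In the ACA the true masses are kept in Eq. (5), but $\psi_0$ is taken as the ground state. Equivalently, one subtracts from $H$ the potential $-\delta\lambda\,\psi_0^{-1}\nabla_1^2\psi_0$. The f-sum rules (3) remain exact. Then $f=1$, $C=1$ and $B=0$, so that

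$$
\boxed{\ \eta=\frac{M_4-M_3}{\sqrt{M_3M_4}}\;\frac{\sqrt{a\,m^0_{-1}}}{1-a/\omega_0}\ \le\ \frac{M_4-M_3}{\sqrt{M_3M_4}}\;\frac{\sqrt{aE_4}}{\omega_0-a}\ } \tag{15}
$$

The particle number has disappeared, and the bound survives the thermodynamic limit. It contains backflow and multiphonon processes to all orders.

The result extends to any $x$ if the Fermi statistics is neglected. In that case $K$ is a sum over $N_3$ atoms, Eq. (8) acquires a factor $N_3$, and $\|P\rho\|^2\le N_3\eta^2$. Equations (14) and (15) are unchanged.

As a check, one can diagonalize $L$ in the space spanned by $\rho$ and $\rho^{(3)}-\rho/N$, with a single pole for $S_0$. For large $N$ and $E_3<\omega_0$, the lower state has energy $E_3$ and $|\langle u,\rho\rangle|=\delta E_4/(\omega_0-E_3)$. This equals the bound (15) with $a=E_3$.

For the exact ground state Eqs. (13) and (14) hold as written, but we have not evaluated $B$ and $C$ or proved that they stay bounded as $N\to\infty$. They do matter: for $q\to0$ the ACA gives $\nu=1$, against the measured 1.28 [8,12]. Near 1 Å$^{-1}$, Ref. [5] reports no appreciable effect of going beyond the ACA.

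## IV. THE STRENGTH OF THE p-h PEAK

For a single ³He atom, $S_I^{(3,3)}=S^{(3,3)}$. Inserting $\rho^{(4)}=\rho-\rho^{(3)}$ in Eq. (2) and integrating up to $a$, the strength of the peak becomes

$$
I_{\rm p-h}=0.401\,Z+0.360\,{\rm Re}\langle\rho^{(3)},P\rho\rangle+0.239\,\|P\rho\|^2 . \tag{16}
$$

Consequently,

$$
0.401\,Z-0.360\,\eta\sqrt Z\ \le\ I_{\rm p-h}\ \le\ 0.401\,Z+0.360\,\eta\sqrt Z+0.239\,\eta^2 . \tag{17}
$$

The factor 0.401 depends only on the cross sections. The three coefficients add up to one, so any peak with $I_{\rm p-h}>\eta^2$ has $Z>\eta^2$ and a negative cross term.

Table I evaluates these bounds in the ACA, using the last form of Eq. (15). The energy $a$ is chosen slightly above the measured quasiparticle energy, which is 3.1, 4.8 and 6.1 K at the three wave vectors [5]. For $\omega_0$ we use values slightly below the measured ones [13].

Since $Z\le1$, the peak is necessarily quenched, and the measured strengths lie below the upper limits. Conversely, one can take the measurements at $x=0.045$ as representative of the dilute limit and solve Eq. (17) for $Z$. At $q=1$ Å$^{-1}$ this gives $Z\ge0.83$ and

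$$
-1.15\le \frac{\kappa}{Z}\int_0^a d\omega\,S^{(3,4)}\le-0.85 .
$$

Most of the quenching is therefore due to interference and not to a small pole strength. At this wave vector the sign would survive a sizeable distortion of the ground state. For $C=1$ and $Z\ge1/2$, Eq. (13) shows that $B<1.2$ K is enough.

The bounds also correct the earlier descriptions of the peak.

i) The model of Ref. [2] has no $S^{(4,4)}$ in the p-h peak, and Ref. [5] finds it negligible. By Eq. (14) it contributes at least $0.239(\sqrt Z-\eta)^2\ge0.14$ to the strength 0.38 at $q=1$ Å$^{-1}$.

ii) For $x\to0$ the correlated p-h state of Ref. [5] reduces, in the ACA, to $e^{i{\bf q}\cdot{\bf r}_1}\psi_0$, placed at the quasiparticle energy. It gives $Z=1$ and $\|P\rho\|=S_0(q)$, the static structure function of pure ⁴He. This is about 0.3 at 1 Å$^{-1}$ and 0.45 at 1.3 Å$^{-1}$ [14], well above the corresponding $\eta$. That state therefore underestimates the ratio of the cross weight to the ³He weight.

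## V. THE CROSS TERM AT FINITE CONCENTRATION

We now return to the exact Hamiltonian, with arbitrary $x$ and with Fermi statistics.

### A. An optimal sum rule bound

Let $k=0$ or $-1$, let $p=1-k$, and let $X=\int_{\omega\ge\Omega}d\omega\,\omega^kS$ be the part of $m_k$ above an energy $\Omega$. Positivity implies the matrix inequalities $0\le X\le m_1/\Omega^p$.

For the vectors $y_\pm=(E_3^{-1/2},\pm E_4^{-1/2})$, Eq. (3) shows that both numbers $y_\pm^TXy_\pm$ lie in $[0,2/\Omega^p]$. Their difference is $4X^{(3,4)}/\sqrt{E_3E_4}$. Therefore

$$
\boxed{\ \left|\int_{\omega<\Omega}d\omega\,\omega^kS^{(3,4)}(q,\omega)-m_k^{(3,4)}(q)\right|\le\frac{q^2}{4\sqrt{M_3M_4}\;\Omega^{1-k}}\ } \tag{18}
$$

This cannot be improved from $m_k$ and $m_1$ alone, provided $m_k-vv^T$ is positive definite for $v=(\sqrt{E_3},\pm\sqrt{E_4})/\sqrt{2\Omega^p}$. To see this, let $\omega^kS$ consist of three peaks. Their weights are $X_0=(1-\epsilon)vv^T$ at $\Omega$, $G$ at $\omega_h$, and $m_k-X_0-G$ at $\omega_l$, where

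$$
G=\frac{m_1-\Omega^pX_0-\omega_l^p\,(m_k-X_0)}{\omega_h^p-\omega_l^p} .
$$

Both moments are reproduced. Since $m_1-\Omega^pX_0$ is positive definite, all three weights are positive semidefinite for small $\omega_l$ and large $\omega_h$. Letting $\omega_h\to\infty$ and then $\epsilon\to0$ saturates Eq. (18). Bounds of this type belong to the matrix moment problem, for which general numerical methods exist [15].

For example, Ref. [2] gives $m_0^{(3,4)}=-0.160$ at $q=1$ Å$^{-1}$ and $x=0.045$. Equation (18) then requires a negative cross weight below any $\Omega\ge22$ K. The cross term cannot reside entirely at higher energies.

### B. Long wavelengths

Take $k=-1$ and $\Omega=sq$, with $s$ between the Fermi velocity and the sound velocity. For $q\to0$, Eqs. (4) and (18) give

$$
\left|\,\kappa\int_0^{sq}\frac{d\omega}{\omega}\,S^{(3,4)}+\frac{\nu}{2\Pi'}\right|\le\frac{\kappa}{4\sqrt{M_3M_4}\,s^2} . \tag{19}
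$$

At $x=0.06$ and zero pressure we use the conservative ranges $1.2\le\nu\le1.4$, $\Pi'\le0.3$ K and $n_4e_{44}\ge20$ K [12]. For comparison, a free quasiparticle gas has $\Pi'=0.27$ K, and pure ⁴He has $n_4e_{44}=27$ K.

With $s=200$ m/s, Eq. (19) fixes the integral within 3%. The integral is negative for every $s\ge35$ m/s, while the Fermi velocity is about 31 m/s. Thermodynamics alone thus places the negative cross term in the region of the p-h band, with no use of Fermi liquid theory.

The quenching follows in the same way. The spin independent part of Eq. (2) is nonnegative, because $\sigma_3\sigma_4>\sigma_{34}^2$. Its inverse moment below $sq$ is therefore at most its total inverse moment, given by Eq. (4). On the other hand, Eq. (3) implies

$$
\int_0^{sq}\frac{d\omega}{\omega}\,S^{(3,3)}\ge \frac1{2\Pi'}-\frac1{2M_3s^2} .
$$

Let $Q$ be the ratio of the spin independent inverse moment below $sq$ to the value that $S^{(3,3)}$ alone would give. With the same inputs and $s=200$ m/s,

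$$
Q\le\frac{\sigma_3-2\sigma_{34}\nu+\sigma_4\nu^2+\sigma_4\kappa^2\,\Pi'/(n_4e_{44})}{\sigma_3\,[\,1-\Pi'/(M_3s^2)\,]}<\frac14 . \tag{20}
$$

### C. The peak at $q=1$ Å$^{-1}$

At this wave vector the sign can be obtained from the measured intensity without the ACA. Define

$$
T=\int_0^\Omega d\omega\,(1-\omega/\Omega)\,S,
$$

and let $T_I$ and $J$ be the same integrals of $S_I^{(3,3)}$ and of $I$. Positivity gives $T\ge0$, $T\ge m_0-m_1/\Omega$ and $T_I\ge m_{0,I}^{(3,3)}-E_3/\Omega$. At $x=0.045$, Eq. (2) reads

$$
J=0.788\,T^{(3,3)}+0.212\,T_I+3.86\,T^{(3,4)}+5.07\,T^{(4,4)} .
$$

Suppose that $T^{(3,4)}\ge0$. For $y=(1,-b)$ with $0\le b\le2$ we then have $J\ge0.788\,y^TTy+0.212\,T_I$. Dropping the nonnegative term $b^2m_0^{(4,4)}$,

$$
J\ge0.788\left[m_0^{(3,3)}-2b\,m_0^{(3,4)}-\frac{E_3+b^2E_4}{\Omega}\right]+0.212\left[m_{0,I}^{(3,3)}-\frac{E_3}\Omega\right] . \tag{21}
$$

Following Ref. [2], we take $m_{0,I}^{(3,3)}=1$, $m_0^{(3,3)}=0.966$ and $m_0^{(3,4)}=-0.160$. With $\Omega=12$ K and $b=0.32$, Eq. (21) gives $J\ge0.34$.

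The observed peak has strength 0.38 and is centered at or above 2.7 K, which gives $J\le0.295$. Hence $T^{(3,4)}<0$, unless the normalization error and any unobserved intensity below 12 K together raise $J$ by more than 15%. The same argument is inconclusive at 1.3 Å$^{-1}$.

## VI. CONCLUSIONS

We have replaced the qualitative picture of the cross term in the p-h peak with inequalities. The results are the following.

i) In the dilute limit, $\kappa S^{(3,4)}\simeq-S^{(3,3)}$ and $\kappa^2S^{(4,4)}\simeq S^{(3,3)}$ below the phonon-roton branch, with the errors given in Eq. (14). In the ACA these errors are known explicitly, for the true masses and for any number of atoms. For the exact ground state they contain two further constants, which remain to be evaluated.

ii) In the ACA the strength of the peak cannot exceed 0.46, 0.52 and 0.64 at $q=1$, 1.3 and 1.5 Å$^{-1}$. The term $S^{(4,4)}$ must be kept in the peak, and the dilute limit of the CBF weights violates the bounds.

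iii) For the exact Hamiltonian at any concentration, Eq. (18) bounds the low energy cross weight optimally. Thermodynamic data then imply a negative cross term and a quenched peak at long wavelengths. At 1 Å$^{-1}$ the negative sign follows from the sum rules and the measured intensity.

## TABLE I

Bounds for the dilute mixture in the ACA. Rows 1 and 2 are inputs. Row 3 follows from Eq. (15), with $E_4=6.06\,q^2$ K and $q$ in Å$^{-1}$. Row 4 is Eq. (17) with $Z\le1$. Row 5 is the strength measured at $x=0.045$ [1], as quoted in Ref. [2]. Rows 6 and 7 follow from row 5 through Eqs. (17) and (14).

| $q$ [Å$^{-1}$] | 1.0 | 1.3 | 1.5 |
|---|---|---|---|
| $a$ [K] | 3.3 | 5.2 | 6.5 |
| lower limit of $\omega_0$ [K] | 13 | 13 | 12 |
| upper bound on $\eta$ | 0.131 | 0.266 | 0.487 |
| upper bound on $I_{\rm p-h}$ | 0.46 | 0.52 | 0.64 |
| measured $I_{\rm p-h}$ | 0.38 | 0.30 | – |
| lower bound on $Z$ | 0.83 | 0.53 | – |
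| $\kappa Z^{-1}\int_0^a d\omega\,S^{(3,4)}$ | $-1\pm0.15$ | $-1\pm0.37$ | – |
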